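\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title[$D$--module generation via a minimal prime]{$D$--module generation in positive characteristic via a minimal prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a regular $F$--finite ring and $f\in R$. This note contains a
short, direct proof that every element of $R_f$ is obtained from $f^{-1}$ by a
differential operator. The proof uses Kunz's theorem and the descending chain
condition in a single Artinian local ring. It needs neither Frobenius descent,
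nor the finite length of $R_f$, nor the stabilization theorem of Hartshorne,
Speiser, Lyubeznik and Gabber. The same argument shows that a root of a unit
$R[F]$--module generates it as a $D_R$--module.
\end{abstract}

\maketitle

\section{$f^{-1}$ generates $R_f$ over $D_R$}

Let $R$ be a noetherian regular ring of characteristic $p>0$ which is
\emph{$F$--finite}, that is, finite over its subring $R^p$ of $p$th powers. Let
$D_R$ be its ring of differential operators. My aim is an elementary proof of
the following theorem.

\begin{theorem}\label{thm.main}
Let $R$ be regular and $F$--finite and let $f\in R$ be nonzero. Then
$R_f=D_Rf^{-1}$.
\end{theorem}

\`Alvarez Montaner and Lyubeznik \cite{AL} discovered this for polynomial
rings. Blickle \cite[Theorem 1.1]{Bli04} proved it when $R$ is essentially of
finite type over a regular local ring; see also the joint paper \cite{ABL}. That
restriction was removed in \cite[Theorem 2.11]{BMS}. Both of these general
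proofs combine Frobenius descent with Lyubeznik's theorem \cite{Lyu} on the
finite length of $R_f$ as a $D_R$--module. Other proofs go through the
Hartshorne--Speiser--Lyubeznik theorem \cite{Kat,KLZ} or the existence of
minimal roots \cite{Bli08}. The simplest earlier route I know uses a lemma of
Gabber. Remark~\ref{rem.compare} compares it with the present proof and
records what I have borrowed from it.

Two standard facts will be quoted. The first is the description
\[
    D_R=\bigcup_{q=p^e}\End_{R^q}(R)
\]
of \cite[1.4.9]{Yek}. An $R^q$--linear operator $\delta$ acts on $R_f$ by
$\delta(r/f^{qn})=\delta(r)/f^{qn}$. The second is Kunz's theorem \cite{Kun}
that $R$ is flat, and so finitely generated projective, over $R^q$. Thus for
each $q=p^e$ there is a dual basis: finitely many $b_i\in R$ and $R^q$--linear
maps $\delta_i\colon R\to R^q$ such that
\begin{equation}\label{eq.dual}
    \id=\sum_i b_i\delta_i \quad\text{in } D_R .
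\end{equation}

The only other ingredient is the next lemma. Its proof, which consists in
writing down two operators, is in Section~\ref{sec.twist}.

\begin{lemma}\label{lem.twist}
For $u,v\in R_f$ one has $v\in D_Ru$ if and only if $v^p\in D_Ru^p$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Put $M=D_Rf^{-1}$ and consider the ideals
\[
    J_e=\{\,x\in R \mid (x/f)^{p^e}\in M\,\},\qquad J=\bigcap_{e\ge0}J_e .
\]
Since $M\subseteq D_Rf^{-p}$, the lemma shows that $v^p\in M$ implies $v\in M$.
Hence $J_{e+1}\subseteq J_e$. The theorem says that $1\in J$. Suppose not, and
let $P$ be a prime minimal over $J$. The ring $(R/J)_P$ is Artinian, so there
are $e\geq 0$ and $y\in R\setminus P$ with $yJ_e\subseteq J_{e+1}$.

Take the dual basis \eqref{eq.dual} for $q=p^e$. The element
$\delta_i(f^{-1})=\delta_i(f^{q-1})/f^q$ has the form $(x_i/f)^q$ and lies in
$M$, so $x_i\in J_e$. From $f^{-1}=\sum b_i(x_i/f)^q$ and $yx_i\in J_{e+1}$ we
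get
\[
    y^{pq}f^{-p}=\sum_i b_i^p\,(yx_i/f)^{pq}\in M .
\]

Write this element as $\delta(f^{-1})$, where $\delta$ is $R^Q$--linear for
some power $Q\ge pq$ of $p$, and put $u=y^Q/f\in M$. Then $u^p=y^{pQ}f^{-p}$ is
an $R$--multiple of $\delta(u)=y^{Q+pq}f^{-p}$, so $u^p\in D_Ru$. Applying the
lemma repeatedly gives
\[
    M\supseteq D_Ru\supseteq D_Ru^p\supseteq D_Ru^{p^2}\supseteq\cdots .
\]
Thus $y^Q\in J\subseteq P$, contrary to the choice of $y$.
\end{proof}

\begin{remark}\label{rem.compare}
The closest earlier argument has three parts. First one develops the ideals of
$p^e$th roots $I_e(-)$ and shows that the theorem holds if the chain
$I_e(f^{p^e-1})$ stabilizes \cite[3.1--3.6]{ABL}. Next one identifies this
chain, locally, with the iterated images of a $p^{-1}$--linear map $C$. Finally
one proves Gabber's lemma that such images stabilize on any finitely generated
module $L$; see \cite[Lemma 13.1]{Gab} and \cite[Proposition 2.14]{BB}. For
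this last part one checks that the images localize, passes to the stable
support of their successive quotients, and localizes at a generic point of it.
The implication
\[
    xL\subseteq C(L)\ \Longrightarrow\ x^2L\subseteq C(x^2L),
\]
for $x$ in a power of the maximal ideal, then confines the chain to a module of
finite length.

Localizing at a minimal prime is Gabber's idea, and the passage from $f^{-1}$
to $u=y^Q/f$ is modelled on his passage from $L$ to $x^2L$. The use of a dual
basis follows \cite[Lemma 3.1]{ABL} and \cite[Lemma 2.2]{BMS}. The operator
giving the forward implication of Lemma~\ref{lem.twist} is the one in the proof
of \cite[Corollary 3.6]{ABL}.

The simplification comes from two choices. The ideals $J_e$ are read off from
$M$ itself, so root ideals, the stabilization criterion and the translation
into Cartier modules all drop out. And $P$ is chosen minimal over the
\emph{intersection} of the chain, so the chain lies in an Artinian ring from
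the outset. No supports have to be compared, and one never needs to know that
the construction commutes with localization.
\end{remark}

\section{Generating unit $R[F]$--modules over $D_R$}

The argument also gives the more general results of \cite[Section 2]{Bli04},
again for every regular $F$--finite ring. A \emph{unit $R[F]$--module} is an
$R$--module $N$ with an additive map $F\colon N\to N$ such that
$F(rn)=r^pF(n)$ and such that the map $R\otimes_{F,R}N\to N$,
$r\otimes n\mapsto rF(n)$, is bijective. It is \emph{finitely generated} if
finitely many elements and their images under the powers of $F$ span it over
$R$. The natural action of $D_R$ on $N$ \cite[Section 5]{Lyu} is defined by
\begin{equation}\label{eq.action}
    \delta\bigl(rF^e(n)\bigr)=\delta(r)F^e(n)
    \qquad\text{for }\delta\in\End_{R^{p^e}}(R).
\end{equation}
For an $R$--submodule $W\subseteq N$, I write $F^e(W)$ for its image under
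$F^e$ and $F^{e*}W$ for the $R$--span of this image.

\begin{theorem}\label{thm.unit}
Let $N$ be a finitely generated unit $R[F]$--module and $M\subseteq N$ a
$D_R$--submodule with $M\subseteq F^*M$. Then $M=F^*M$.
\end{theorem}

The two ingredients of Section 1 take the following form. If $W$ is an
$R$--submodule with $W\subseteq F^*W$, then $W\subseteq F^{e*}W$ for all $e$. By
\eqref{eq.action}, the operators $\delta_i$ of the dual basis for $q=p^e$
therefore satisfy
\begin{equation}\label{eq.coord}
    \delta_i(W)\subseteq F^e(W).
\end{equation}
Lemma~\ref{lem.twist} is replaced by the next statement, which is also proved
in Section~\ref{sec.twist}.

\begin{lemma}\label{lem.twist2}
Let $N$ be a unit $R[F]$--module, $W\subseteq N$ an $R$--submodule and
$v\in N$. Then $v\in D_RW$ if and only if $F(v)\in D_RF(W)$. In particular $F$
is injective on $N$.
\end{lemma}

\begin{proposition}\label{prop.root}
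Let $W$ be a finitely generated $R$--submodule of a unit $R[F]$--module. If
$W\subseteq F^*W$, then $F^e(W)\subseteq D_RW$ for all $e$.
\end{proposition}

\begin{proof}
Put $W_e=\{\,w\in W\mid F^e(w)\in D_RW\,\}$ and $W_\infty=\bigcap_e W_e$. The
$R$--modules $W_e$ decrease, by Lemma~\ref{lem.twist2} and the inclusion
$D_RW\subseteq D_RF(W)$. Suppose $W_\infty\ne W$ and let $P$ be minimal in the
support of $W/W_\infty$. Then $(W/W_\infty)_P$ has finite length, so
$yW_e\subseteq W_{e+1}$ for some $e$ and some $y\notin P$.

Let $q=p^e$ and $w\in W$. By \eqref{eq.coord} we have $\delta_i(w)=F^e(w_i)$
with $w_i\in W$, and then $w_i\in W_e$. Hence
\[
    y^{pq}F(w)=\sum_i b_i^pF^{e+1}(yw_i)\in D_RW .
\]
As $W$ is finitely generated, there is a power $Q\ge pq$ of $p$ such that
$y^{pq}F(W)\subseteq\End_{R^Q}(R)\cdot W$. Put $U=y^QW$. Multiplication by $y^Q$
gives $y^{Q+pq}F(W)\subseteq D_RU$, and so $F(U)=y^{pQ}F(W)\subseteq D_RU$. By
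Lemma~\ref{lem.twist2} and induction, $F^n(U)\subseteq D_RU\subseteq D_RW$ for
all $n$. So $y^Q$ annihilates $W/W_\infty$, which contradicts $y\notin P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.unit}]
Choose a finitely generated $R$--submodule $V$ such that $N$ is the union of the
modules $V_n=\sum_{e=0}^nF^{e*}V$. Since $N=F^*N$, for large $n$ we have
$V\subseteq F^*V_n$, and therefore $V_n\subseteq F^*V_n$. For such $n$ put
$W=M\cap V_n$. Apply \eqref{eq.coord} with $e=1$ to $M$ and to $V_n$. As $F$ is
injective, this gives
\[
    \delta_i(W)\subseteq F(M)\cap F(V_n)=F(W),
\]
so $W\subseteq F^*W$ by \eqref{eq.dual}. Proposition~\ref{prop.root} yields
$F(W)\subseteq D_RW\subseteq M$. These submodules $W$ exhaust $M$, and thus
$F^*M\subseteq M$.
\end{proof}

\begin{corollary}
A root\footnote{That is, a finitely generated $R$--submodule $W\subseteq N$
with $W\subseteq F^*W$ and $N=\bigcup_eF^{e*}W$. The basic example is
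$Rf^{-1}\subseteq R_f$.} of a unit $R[F]$--module $N$ generates $N$ as a
$D_R$--module.
\end{corollary}

\begin{proof}
If $W$ is a root, then $D_RW$ contains every $F^{e*}W$ by
Proposition~\ref{prop.root}.
\end{proof}

\section{Twisting operators by Frobenius}\label{sec.twist}

It remains to prove the two lemmas. Both use a splitting of the Frobenius map
$F(r)=r^p$, meaning an additive map $\pi\colon R\to R$ with
\[
    \pi(a^pr)=a\,\pi(r)\qquad\text{and}\qquad\pi(1)=1 .
\]
Its existence is well known and can be read off from \eqref{eq.dual} with
$q=p$. Indeed, write $\delta_i(1)=c_i^p$. Then $1=\sum a_ic_i$ with
$a_i=b_ic_i^{p-1}$, and one takes $\pi(r)$ to be the $p$th root of
$\sum a_i^p\delta_i(r)$. This root is unique because $R$ is reduced.

If $\delta\colon R\to R$ is $R^q$--linear, then
\[
    \delta^+=F\circ\delta\circ\pi
    \qquad\text{and}\qquad
    \delta^-=\pi\circ\delta\circ F
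\]
are linear over $R^{pq}$ and $R^q$ respectively, so both belong to $D_R$.

\begin{proof}[Proof of Lemma \ref{lem.twist}]
Extend $\pi$ to $R_f$ by $\pi(r/f^{pn})=\pi(r)/f^n$, so that $\pi(u^p)=u$ for
all $u\in R_f$. Evaluating on fractions $r/f^{pqn}$ shows that the formulas
defining $\delta^\pm$ also give their action on $R_f$. If $\delta(u)=v$, then
$\delta^+(u^p)=v^p$. If $\delta(u^p)=v^p$, then $\delta^-(u)=v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.twist2}]
Since $N$ is unit, the rule $\pi(rF(n))=\pi(r)n$ defines an additive map on $N$
with $\pi F=\id$. Let $\delta$ be $R^{p^e}$--linear. By \eqref{eq.action},
\[
    F\delta\pi\bigl(rF^{e+1}(n)\bigr)=\delta^+(r)F^{e+1}(n),
    \qquad
    \pi\delta F\bigl(rF^{e}(n)\bigr)=\delta^-(r)F^{e}(n),
\]
so $\delta^+$ and $\delta^-$ act on $N$ as $F\delta\pi$ and $\pi\delta F$. Now
let $\eta_j\in D_R$ and $w_j\in W$. If $v=\sum\eta_jw_j$, then
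$F(v)=\sum\eta_j^+F(w_j)$. If $F(v)=\sum\eta_jF(w_j)$, then
$v=\sum\eta_j^-w_j$.
\end{proof}

\end{document}
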